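# Equiangular tight frames from group divisible designs are rotated direct sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fickus and Jasper showed how to combine an equiangular tight frame with a group divisible design to obtain a larger equiangular tight frame. We give a short proof of their theorem, including its explicit formula. Up to scale, their frame is a direct sum of tight frames multiplied by a unitary matrix. It is therefore tight. It is equiangular because, once a multiple of the identity is subtracted from its Gram matrix, every entry is a sum with exactly one nonzero term. The same proof works for groups of unequal sizes and gives a further infinite family, beginning with 2760 vectors in $\mathbb C^{713}$.

## 1. The theorem

An *equiangular tight frame* $\mathrm{ETF}(D,N)$ is a complex $D\times N$ matrix $\Phi$ such that $\Phi\Phi^*$ is a positive multiple of $I$, the columns have equal norm, and the inner products of distinct columns have equal modulus. Let $K,S$ be positive integers, let $L=\pm1$, and put
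$$M=S(K-1)+L,\qquad T=S+L.$$
Following [FJ], an ETF with $1<D<N$ has *type* $(K,L,S)$ if
$$D=SM/K,\qquad N=TM.$$

A matrix is *flat* if all its entries have modulus 1. A *Hadamard matrix* of order $n$ is a flat $n\times n$ matrix $H$ with $H^*H=nI$. For every $n$, the Fourier matrix is one whose first row is all ones. We write $\delta_i$ for standard basis vectors, $\delta_{ii'}$ for the Kronecker symbol, and $J$ for an all-ones matrix.

A *$K$-GDD* (group divisible design) is a finite set of points, partitioned into at least two *groups*, together with a family of $K$-subsets called *blocks*. Two distinct points of the same group lie in no common block. Two points of different groups lie in exactly one common block.

The GDD has *type $M^U$* if it has $U$ groups, each of size $M$. We then write $p=(u,m)$ for the $m$th point of the $u$th group. Each point lies in $R=M(U-1)/(K-1)$ blocks, and there are $B=MUR/K$ blocks, each meeting $K$ groups. This gives the necessary conditions
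$$U\ge K,\qquad (K-1)\mid M(U-1),\qquad K(K-1)\mid M^2U(U-1).\tag{1}$$
For each point $p$, list the blocks through $p$ in any order $b_1,\dots,b_R$, and let $E_p$ be the $B\times R$ matrix with columns $\delta_{b_1},\dots,\delta_{b_R}$.

**Theorem 1** (Fickus–Jasper [FJ, Theorem 3.2]). *Let $\Phi$ be an ETF of type $(K,L,S)$ with $K\ge2$.*

**(i)** *The conditions (1) are equivalent to*
$$U\ge K,\qquad (K-1)\mid U-1,\qquad K(K-1)\mid (S-L)U(U-1).\tag{2}$$

**(ii)** *Suppose that a $K$-GDD of type $M^U$ exists and that*
$$T(K-1)\mid (K-2)(U-1).\tag{3}$$
*Then $W=R/T$ is an integer, and there is an ETF of type $(K,L,S')$, where*
$$S'=S+R=\frac{MU-L}{K-1}.$$
*Explicitly, scale the columns of $\Phi$ to have squared norm $S$, and index them in any way as $\varphi_{m,i}$, with $1\le m\le M$ and $1\le i\le T$. Let $e_1,\dots,e_T$ and $1\oplus f_0,\dots,1\oplus f_W$ be the columns of Hadamard matrices of orders $T$ and $W+1$. Then the vectors*
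$$\psi_{p,i,j}=(\delta_u\otimes\varphi_{m,i})\oplus E_p(e_i\otimes f_j),\qquad p=(u,m),\tag{4}$$
*form such an ETF.*

**(iii)** *In particular, an ETF of type $(K,L,S')$ exists if either (a) $U$ is sufficiently large and satisfies (2) and (3), or (b) a $K$-GDD of type $M^U$ exists and $T\mid K-2$.*

### Previous work

Theorem 1 extends the Steiner ETF construction of Goethals–Seidel [GS] and Fickus–Mixon–Tremain [FMT]. It was inspired by the difference sets of Davis and Jedwab [DJ].

The only earlier proof I know is the one in [FJ]. It computes the products $E_p^*E_{p'}$ (Lemma 2.4 there) and evaluates the inner products of the vectors (4) in five cases. It counts the vectors and the dimension, and evaluates the Welch bound for these parameters (using Theorem 3.1 there). Tightness then follows from the equality case of that bound.

### What is new

The construction (4) is due to Fickus and Jasper. The new ingredient is a factorization $\Psi=\Omega Q$ of the matrix with columns (4), where $\Omega$ is a direct sum of tight frames and $Q$ is a multiple of a unitary matrix. This has three consequences.

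- **Tightness is automatic.** The proof needs neither the Welch bound nor its equality case, and the dimension is read off from a trace.
- **Equiangularity involves no cancellation.** The only distinction is whether two points lie in the same group. No lemma about the matrices $E_p$ is needed.
- **The groups may have different sizes** and carry different ETFs. This gives Theorem 2 and Corollary 3 below.

For Steiner ETFs, tightness was already checked directly in [FMT], and [FJ] remarks on the row norms of (4). Multiplying by block-diagonal Hadamard matrices is also a familiar device, for example in Craigen's weaving [Cr].

The proof of Theorem 1 uses one outside result, the asymptotic existence of GDDs. As in [FJ], it serves only to supply the design in (iii)(a).

## 2. Proof that (4) is an ETF

In this section we assume that the GDD is given and that $W=R/T$ is an integer. Section 3 shows that the latter is exactly condition (3). Put
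$$T'=T+R=T(W+1)=S'+L.$$

**Step 1: the given frame.** Taking traces gives $\Phi\Phi^*=(NS/D)I=KT\,I$. Let $\alpha$ be the common modulus of the inner products of distinct columns. For any column $\varphi$,
$$S^2+(N-1)\alpha^2=\|\Phi^*\varphi\|^2=KTS.$$
Since $N=T\bigl(KS-(S-L)\bigr)=KTS-S^2+1$, we get $\alpha=1$. Hence
$$C:=\Phi^*\Phi-TI\quad\text{is flat, with diagonal entries }-L.$$

**Step 2: a direct sum.** Let $\Omega$ be the block-diagonal matrix with one summand $\Phi/\sqrt T$ for each group, followed by one $1\times K$ summand $(1\ \cdots\ 1)$ for each block. Working summand by summand,
$$\Omega\Omega^*=KI,\qquad A:=\Omega^*\Omega-I=\bigoplus_{\text{groups}}\frac CT\ \oplus\ \bigoplus_{\text{blocks}}(J-I).$$

In the summand of group $u$, label the column $\varphi_{m,i}/\sqrt T$ by $(p,i)$, where $p=(u,m)$. In the summand of block $b$, label the $K$ columns by $(p,b)$, where $p\in b$. Each point $p$ thus owns $T+R=T'$ labels.

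**Step 3: a change of basis at each point.** The $T'$ vectors
$$q_{i,j}=\sqrt T\,\delta_i\oplus(e_i\otimes f_j)\in\mathbb C^T\oplus\mathbb C^R$$
form an orthogonal basis, since
$$\langle q_{i,j},q_{i',j'}\rangle=T\delta_{ii'}\bigl(1+\langle f_j,f_{j'}\rangle\bigr)=T'\delta_{ii'}\delta_{jj'}.$$
Let $q_{p,i,j}$ be the copy of $q_{i,j}$ placed on the labels $(p,1),\dots,(p,T),(p,b_1),\dots,(p,b_R)$, with zeros elsewhere. These vectors are the columns of a square matrix $Q$ with $Q^*Q=QQ^*=T'I$.

By construction, $\Omega q_{p,i,j}=\psi_{p,i,j}$. So $\Psi=\Omega Q$ is the matrix with columns (4), and
$$\Psi\Psi^*=KT'I,\qquad \Psi^*\Psi-T'I=Q^*AQ.\tag{5}$$
The first identity says that $\Psi$ is tight.

**Step 4: each entry of $Q^*AQ$ is a single term.** The entry for $q=q_{p,i,j}$ and $q'=q_{p',i',j'}$ is
$$\sum_{x,y}\overline{q(x)}\,A(x,y)\,q'(y).$$
The vector $q$ equals $\sqrt T$ at $(p,i)$, has modulus 1 at each $(p,b)$, and vanishes elsewhere. The same description applies to $q'$.

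- Suppose $p$ and $p'$ lie in the same group, allowing $p=p'$. No block contributes, because no block contains two distinct points of a group and $J-I$ has zero diagonal. The only nonzero term has $x=(p,i)$ and $y=(p',i')$. It equals the corresponding entry of $C$.
- Suppose $p$ and $p'$ lie in different groups. The only nonzero term has $x=(p,b)$ and $y=(p',b)$, where $b$ is the block through both points. It is a product of numbers of modulus 1.

So $Q^*AQ$ is flat, with diagonal entries $-L$. By (5), the columns of $\Psi$ have squared norm $T'-L=S'$, and the inner products of distinct columns have modulus 1. Thus $\Psi$ is an ETF.

**Its type.** Let $\Psi$ have size $D'\times N'$. This is also the size of $\Omega$, so $1<D'<N'$. The number of points is
$$V=MU=M+(K-1)R=S'(K-1)+L,$$
and $N'=T'V$. Taking traces in (5) gives $KT'D'=N'S'$, so $D'=S'V/K$. Hence $\Psi$ has type $(K,L,S')$. ∎

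## 3. The divisibility statements

The rest of Theorem 1 follows from three ways of writing $M$:
$$M=(K-1)S+L=KS-(S-L)=(K-1)T-L(K-2).$$

**(i)** The first expression gives $M\equiv\pm1\pmod{K-1}$, so the middle conditions of (1) and (2) are equivalent. Assume they hold. Since $K-1$ divides $U-1$ and is coprime to $K$, the last conditions of (1) and (2) only require divisibility by $K$. The second expression and $SM=KD$ give
$$M^2\equiv(L-S)M\equiv LM\equiv-L(S-L)\pmod K.$$
So the last conditions are equivalent too.

**(ii)** By (i), $n=(U-1)/(K-1)$ is an integer. The third expression gives
$$R=Mn\equiv-L(K-2)n\pmod T.$$
Thus (3) is equivalent to $T\mid R$, and Section 2 applies.

**(iii)** In case (b), $n$ is an integer and $T\mid K-2$, so (3) holds and (ii) applies. For (a), we use the following theorem [Ch, LW]: for fixed $K\ge2$ and $M\ge1$, a $K$-GDD of type $M^U$ exists for all sufficiently large $U$ satisfying (1). Now apply (i) and (ii).

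This completes the proof of Theorem 1. ∎

## 4. Groups of unequal sizes

Section 2 needs every point to own the same number $T'$ of labels. It does not need the groups to have the same size.

**Theorem 2.** *Fix $K\ge2$ and $L=\pm1$. Take a $K$-GDD on $V$ points whose $u$th group has size $M_u=S_u(K-1)+L$, and put $S'=(V-L)/(K-1)$. Suppose that, for every $u$, an ETF of type $(K,L,S_u)$ exists and $S_u+L$ divides $S'+L$. Then an ETF of type $(K,L,S')$ exists.*

*Proof.* Put $T_u=S_u+L$ and $T'=S'+L$. A point of group $u$ lies in
$$R_u=\frac{V-M_u}{K-1}=S'-S_u$$
blocks. Therefore $T_u+R_u=T'$ for every $u$, and $W_u=R_u/T_u$ is an integer.

Run Section 2, using at group $u$ and its points the $u$th given frame $\Phi_u$ and the numbers $T_u,R_u,W_u$. Step 1 gives flat matrices $C_u$ with diagonal entries $-L$. In Step 2, the group summands of $\Omega$ and $A$ become $\Phi_u/\sqrt{T_u}$ and $C_u/T_u$, and still $\Omega\Omega^*=KI$. Step 3 gives (5), because $T_u(W_u+1)=T'$ for every $u$.

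In the first case of Step 4, the single term is an entry of $\sqrt{T_u}\,(C_u/T_u)\sqrt{T_u}=C_u$. The second case is unchanged. The type follows as before from $V=S'(K-1)+L$. ∎

Fickus and Jasper obtain ETFs of type $(4,-1,S)$ for $S\equiv3\pmod 8$ and for $S\equiv7\pmod{60}$ [FJ, Theorem 1.2(a)]. Theorem 2 adds another progression.

**Corollary 3.** *An ETF of type $(4,-1,S)$ exists for every positive integer $S\equiv7\pmod{24}$.*

*Proof.* There are Steiner ETFs with $(D,N)=(6,16)$ and $(35,120)$ [FMT]. They have types $(4,-1,3)$ and $(4,-1,7)$, with $(M,T)=(8,2)$ and $(20,6)$ respectively. The second settles $S=7$, so let $S=24t+7$ with $t\ge1$.

A 4-GDD with $n$ groups of size 2 and one group of size 5 exists whenever $3\mid n$ and $n\ge9$ (Brouwer [Br]; see also [ABBC, Theorem 5.1]). Take $n=9t$ and apply the standard inflation by 4. That is, replace each point $x$ by $\{x\}\times\mathbb F_4$, and replace each block $\{x_a:a\in\mathbb F_4\}$ by the 16 blocks
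$$\{(x_a,\lambda+\mu a):a\in\mathbb F_4\},\qquad\lambda,\mu\in\mathbb F_4.$$
Exactly one affine function takes prescribed values at two distinct arguments. So the result is a 4-GDD with $9t$ groups of size 8 and one group of size 20.

Here $V=72t+20$ and $S'=24t+7$. Both 2 and 6 divide $S'-1$, so Theorem 2 applies. ∎

When $5\nmid t$, the value $24t+7$ lies in neither progression of [FJ], and I know of no earlier construction of this family. The first two such frames are an $\mathrm{ETF}(713,2760)$ and an $\mathrm{ETF}(2255,8856)$.
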